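\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}

\begin{document}
\title{A short proof of an upper bound on the inclusion chromatic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inclusion chromatic index $\chi'_\subset(G)$ is the smallest number of colours in a proper edge colouring of $G$ in which, for every vertex $v$ and every neighbour $u$ of $v$, some colour appears at $v$ but not at $u$. Kwa\'sny and Przyby{\l}o proved that $\chi'_\subset(G)\le(1+\frac4\delta)\Delta+O(\Delta^{2/3}\log^4\Delta)$ for graphs with fixed minimum degree $\delta\ge2$ and maximum degree $\Delta$. We give a short proof of this theorem, based on classical edge colouring theorems and a single application of the Local Lemma to fair coins. It needs no concentration inequality, treats all $\Delta\ge\delta\ge2$ alike, and reduces the error term to $O(\log^2\Delta)$.
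\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are finite and simple, while multigraphs may have parallel edges but no loops. Given an edge colouring of a graph $G=(V,E)$, the \emph{palette} $P(v)$ of a vertex $v$ is the set of colours on the edges incident with $v$. A proper edge colouring is \emph{inclusion-free} if $P(v)\not\subseteq P(u)$ for every ordered pair $(v,u)$ of adjacent vertices. For a graph with minimum degree $\delta\ge2$, the smallest number of colours in such a colouring is the \emph{inclusion chromatic index} $\chi'_\subset(G)$. Kwa\'sny and Przyby{\l}o~\cite{KP} studied it in response to a question of Simonyi.

If neighbours are only required to have different palettes, one obtains the adjacent vertex distinguishing colourings of Zhang, Liu and Wang~\cite{Zhang}. For graphs with no isolated edges and large maximum degree $\Delta$, Hatami~\cite{Hatami} found such colourings with $\Delta+300$ colours, and Joret and Lochet~\cite{Joret} with $\Delta+19$. Excluding inclusions is more expensive. It is shown in~\cite{KP} that $\chi'_\subset(K_{\Delta,\delta})=\lceil(1+\frac1{\delta-1})\Delta\rceil$, and conjectured that this is essentially the worst case. The main result of that paper is the following.

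\begin{theorem}[\textbf{Kwa\'sny and Przyby{\l}o}]\label{thm:KP}
Fix $\delta\ge2$. Graphs $G$ with minimum degree $\delta$ and maximum degree $\Delta$ satisfy
$$\chi'_\subset(G)\le\left(1+\frac4\delta\right)\Delta+O\left(\Delta^{2/3}\log^4\Delta\right).$$
\end{theorem}

The parameter, also known as the strict neighbour-distinguishing index, has since been investigated in special classes, such as subcubic graphs~\cite{ChenLi,Gu} and $(3,\Delta)$-bipartite graphs~\cite{ChenLiZhou}, but we know of no other proof of Theorem~\ref{thm:KP}. The original one has three random stages, each combining the Local Lemma with Talagrand's Inequality or the Chernoff Bound. It also depends on a separately proved bound $\chi'_\subset(G)\le3\Delta-1$, which covers the case $\delta=2$ and the edges between vertices of small degree. Our proof has one random stage, and uses neither concentration inequalities nor that bound. Section~\ref{sec:main} contains the statement and the tools, and Section~\ref{sec:proof} the whole argument.

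\section{Main Result}\label{sec:main}

We prove the following explicit estimate. For fixed $\delta$ its last term is $O(\log^2\Delta)$, so it implies Theorem~\ref{thm:KP}.

\begin{theorem}\label{thm:main}
Every graph $G$ with minimum degree $\delta\ge2$ and maximum degree $\Delta$ satisfies
$$\chi'_\subset(G)\le\left(1+\frac4\delta\right)\Delta+7\delta^2\left\lceil\log_2(32\Delta)\right\rceil^2.$$
\end{theorem}

From~\cite{KP} we keep the division of the vertices into small and big ones, and the device responsible for the constant $4$. One sets aside a subgraph containing about a $2/\delta$ fraction of the edges at every big vertex, merges two edges at a small vertex into one, and uses Shannon's theorem to assign a \emph{pair} of colours to each edge. The small vertex then sees both colours of a pair, which no big vertex does.

The main new observation is that these same pairs can also separate big neighbours: it is enough to toss a coin to decide which colour of its pair an edge receives. The colouring is proper whatever the outcome, and an inclusion is exponentially unlikely. This replaces the last two random stages of~\cite{KP}. (Separating neighbours of large degree by the Local Lemma is an idea found already in~\cite{Hatami}.) The first random stage is replaced by vertex splitting and K\H{o}nig's theorem, the standard route to de Werra's balanced edge colourings~\cite{deWerra}. Finally, small vertices now have logarithmic degree, so we can afford to handle them with the usual greedy argument for strong edge colourings.

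We rely only on the two textbook statements below; for the second see~\cite{AlonSpencer}.

\begin{theorem}[\textbf{K\H{o}nig, Shannon, Vizing}]\label{thm:classical}
A multigraph with maximum degree $D$ has a proper edge colouring with at most $3D/2$ colours~\cite{Shannon}. If it is bipartite, then $D$ colours suffice~\cite{Konig}, and if it is simple, then $D+1$ colours suffice~\cite{Vizing}.
\end{theorem}

\begin{theorem}[\textbf{The Local Lemma}]\label{thm:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D$ of the others. If $\mathrm{e}p(D+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $G=(V,E)$. Neighbours and the degree $d(v)$ always refer to $G$. Put
$$k=\delta\left\lceil\log_2(32\Delta)\right\rceil,\qquad r=\left\lceil\frac{3\Delta}{\delta}\right\rceil+k^2+4,$$
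and note that $k\ge12$. The sets of \emph{small} and \emph{big} vertices are, respectively,
$$S=\{v\in V: d(v)\le k\},\qquad B=V\setminus S.$$

\begin{claim}\label{cl:subgraph}
There is a spanning subgraph $H$ of $G$ containing $G[S]$ such that:
\begin{enumerate}[(i)]
\item $|d_H(v)-\frac2\delta d(v)|\le4$ for every $v\in B$;
\item $d_H(v)\ge2$ for every $v\in S$.
\end{enumerate}
\end{claim}

\begin{pf}
Orient every edge outside $G[S]$ towards a big end. At each vertex, divide the outgoing edges into groups of size $\delta$ and at most one smaller group, and do the same with the incoming edges. Regard every oriented edge as joining its outgoing group to its incoming group. This defines a bipartite graph with maximum degree at most $\delta$. By K\H{o}nig's theorem, we can therefore partition the oriented edges into $\delta$ classes so that no group has two edges in one class. Let $H$ consist of $G[S]$ and the first two classes.

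A group of size $\delta$ contains exactly two edges of $H$, that is, a $2/\delta$ fraction. For a smaller group, both its number of edges in $H$ and $2/\delta$ times its size lie in $[0,2]$. A big vertex has at most two smaller groups, so (i) follows.

Let $v\in S$ have $j$ small neighbours. If $j\ge2$, then (ii) is clear. Otherwise, $v$ has at least $\delta-j$ outgoing edges, and hence a group of size at least $\delta-j$. This group misses at most $j$ classes, so $d_H(v)\ge j+(2-j)=2$.
$\Box$
\end{pf}

Let $S_0$ be the set of small vertices with no small neighbour. For every $v\in S_0$, fix two edges of $H$ at $v$ and call them \emph{twins}. Their other ends are two distinct big vertices.

\begin{claim}\label{cl:labels}
The edges of $H$ can be given labels $\ell(e)\in\{1,\dots,r+2k^2\}$ so that:
\begin{enumerate}[(i)]
\item two adjacent edges have the same label if and only if they are twins;
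\item $\ell(e)>r$ if and only if $e$ is an edge of $G[S]$;
\item if $u,v\in S$ are neighbours, then $\ell(e)\ne\ell(f)$ for all distinct edges $e\ni v$, $f\ni u$.
\end{enumerate}
\end{claim}

\begin{pf}
Form a multigraph on $B$ from $H[B]$ by adding a new edge $xy$ for every pair of twins $vx,vy$. Its maximum degree is at most $2\Delta/\delta+4$, so by Shannon's theorem its edges can be labelled properly with at most $3\Delta/\delta+6\le r$ labels, which we take from $\{1,\dots,r\}$. Give both twins of each pair the label of the edge representing them. So far (i) and (ii) hold, and (iii) is vacuous, since the labelled edges have all their ends in $B\cup S_0$.

Each remaining edge $e$ of $H$ has a small end. We label these edges one at a time, avoiding all labels already present at the ends of $e$ and at the small neighbours of its small ends. This preserves (i) and (iii). At most $k^2$ edges are incident with a given small vertex or with its small neighbours. Hence, if $e$ has a big end, fewer than $(2\Delta/\delta+4)+k^2\le r$ labels are excluded, and if both its ends are small, fewer than $2k^2$ are. In either case a label is available in the range prescribed by (ii).
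$\Box$
\end{pf}

We now colour every edge $e$ of $H$ with $+\ell(e)$ or $-\ell(e)$, always giving opposite signs to twins. By Claim~\ref{cl:labels}(i), every such colouring is proper, and no label is repeated at a big vertex. Let $P_H(v)$ denote the resulting palette of $v$ in $H$.

\begin{claim}\label{cl:signs}
The signs can be chosen so that $P_H(v)\not\subseteq P_H(u)$ whenever $u,v\in B$ and $uv\in E$.
\end{claim}

\begin{pf}
Choose the signs with independent fair coins, one for each pair of twins and one for each other edge of $H$. For every ordered pair $(v,u)$ of big neighbours, let $A_{v,u}$ be the event that $P_H(v)\subseteq P_H(u)$.

Suppose that $A_{v,u}$ has positive probability. Then for each edge $e\ne uv$ of $H$ at $v$ there is a unique edge $e'$ of $H$ at $u$ with the same label, and $A_{v,u}$ requires $e$ and $e'$ to have the same sign. In particular they are not twins. Also $e'\ne e$, as $e$ is not incident with $u$. So their signs come from different coins and agree with probability $1/2$. Different edges $e$ at $v$ have different labels and thus involve disjoint pairs of coins. Since $d(v)>k$, Claim~\ref{cl:subgraph}(i) gives
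$$\mathbf{Pr}(A_{v,u})\le2^{1-d_H(v)}\le2^{5-2k/\delta}\le\frac1{32\Delta^2}.$$

The event $A_{v,u}$ is determined by the at most $2\Delta$ coins used at $u$ or $v$. Each coin is used at no more than two big vertices, and each big vertex belongs to at most $2\Delta$ ordered pairs of neighbours. Thus $A_{v,u}$ shares a coin with at most $8\Delta^2$ events, itself included, and is mutually independent of the rest. As $\mathrm{e}\cdot8\Delta^2/(32\Delta^2)<1$, the Local Lemma provides the required signs.
$\Box$
\end{pf}

Fix these signs. In $G-E(H)$, small vertices have degree at most $k$, and big ones have degree at most $(1-\frac2\delta)\Delta+4$ by Claim~\ref{cl:subgraph}(i). Using Vizing's theorem, colour this graph properly with at most $(1-\frac2\delta)\Delta+k+1$ new colours. We obtain a proper edge colouring of $G$ in which $P_H(v)\not\subseteq P_H(u)$ implies $P(v)\not\subseteq P(u)$. Let us check that $P(v)\not\subseteq P(u)$ for every ordered pair $(v,u)$ of neighbours.
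\begin{itemize}
\item If $v,u\in B$, this follows from Claim~\ref{cl:signs}.
\item If $v\in B$ and $u\in S$, then $|P(v)|=d(v)>d(u)=|P(u)|$.
\item If $v,u\in S$, then by Claim~\ref{cl:subgraph}(ii) there is an edge $e\ne uv$ of $H$ at $v$. By Claim~\ref{cl:labels}(iii), its label does not appear at $u$.
\item If $v\in S$ and $u\in B$, then $v$ sees either two opposite colours (when $v\in S_0$) or a label greater than $r$ (when $v\notin S_0$). By Claim~\ref{cl:labels}(i) and (ii), the big vertex $u$ sees neither.
\end{itemize}
The colouring is therefore inclusion-free, and the number of colours it uses is at most
\begin{align*}
2(r+2k^2)+\left(1-\frac2\delta\right)\Delta+k+1
&\le\left(1+\frac4\delta\right)\Delta+6k^2+k+11\\
&\le\left(1+\frac4\delta\right)\Delta+7k^2.
\end{align*}
This proves Theorem~\ref{thm:main}. $\Box$

\end{document}
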